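\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\fz{\mathfrak{z}}
\def\fv{\mathfrak{v}}
\def\fg{\mathfrak{g}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\heis{\mathbb{H}}
\def\mz{\setminus\{0\}}
\def\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{An elementary proof of injectivity for the sub-Riemannian X-ray transform on H-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Flynn's characterization of the sets of charges whose sub-Riemannian geodesics determine an integrable function on an $H$-type group. The proof includes the sharper form of the theorem, with one direction per charge. After a Fourier transform in the center, the X-ray transform acts separately on a family of parallel planes, and on each of them it is the same twisted mean over unit circles. When the twist is an odd integer, this mean acts triangularly on Gaussian moments, with a diagonal that is nonzero by parity. No representation theory and no properties of special functions are used.
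\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an $H$-type group with Lie algebra $\fv\oplus\fz$, where $\fz$ is the center. The \textit{X-ray transform} $I$ sends a function on $G$ to its integrals over the sub-Riemannian geodesics. Each geodesic carries a conserved \textit{charge} $\lambda\in\fz^*$, and for $\lambda\neq0$ it is a helix of radius $|\lambda|^{-1}$ (Section \ref{s:geodesics}). With $\hat\lambda:=\lambda/|\lambda|$, the \textit{visible frequencies} of this charge are the elements of
\begin{align*}
	\Gamma_\lambda^*:=\{\mu\in\fz^*: \mu\cdot\hat\lambda=2k|\lambda|^2 \text{ for some } k\in\Z\}.
\end{align*}
We call $k$ the \textit{index} of $\mu$ at the charge $\lambda$. Our purpose is to give an elementary proof of the main theorem of \cite{Flynn}.

\begin{thmA}[Flynn]\label{t:intro}
	For a set of charges $Z\subset\fz^*\mz$, the two conditions below are equivalent.
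	\begin{itemize}
		\item[(a)] The only $f\in L^1(G)$ that integrates to zero over almost every geodesic of each charge $\lambda\in Z$ is $f=0$.
		\item[(b)] $\bigcup_{\lambda\in Z}\Gamma_\lambda^*$ is a dense subset of $\fz^*$.
	\end{itemize}
	Consequently $I$ is injective on $L^1(G)$. For $\dim\fz=1$, the conditions hold exactly when $\inf_{\lambda\in Z}|\lambda|=0$, that is, when the radii are unbounded. For $\dim\fz\geq2$, they hold when $Z=\rho C$, with $\rho>0$ and $C$ any great circle of the unit sphere in $\fz^*$.
\end{thmA}

As in \cite{Flynn}, the implication (b)$\Rightarrow$(a) needs the translates of only one helix for each charge (Theorem \ref{t:main}). The stability estimate of \cite[Theorem 2.6]{Flynn} is a separate result, which we do not treat.

On the first Heisenberg group $\heis_1$, the geodesics of charge zero do not determine a function \cite{Strichartz}. Flynn \cite{FlynnH} proved that those of small nonzero charge do, and went on to study the transform on the reduced Heisenberg group in \cite{FlynnSVD}. The proof of Theorem \ref{t:intro} in \cite{Flynn}, the only earlier one we know, passes through an operator-valued Fourier slice theorem on a quotient of $G$. The multiplier is brought to a normal form by a symplectic change of variables and a metaplectic operator. It is then computed in the Schr\"odinger model at index zero, and with special Hermite functions in the Bargmann--Fock model at nonzero index. The argument concludes with the injectivity of the Weyl transform and a nonvanishing theorem for Laguerre polynomials from \cite{FlynnH}.

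We replace these steps by two observations. First, a helix lies over a circle in a plane $P\subset\fv$, so the transform never mixes different translates of $P$. On each translate, at a visible frequency of index $k$, it is one fixed operator $M_k$ on $L^1(\C)$, up to a change of phase and a constant. The dimension of $G$, the direction of the helix and the angle between charge and frequency all drop out. Second, for odd $k$ the injectivity of $M_k$ can be read off by integrating against monomials times a Gaussian. The only tools are Fubini's theorem and basic facts about the Euclidean Fourier transform.

Several ingredients are not new. Taking the central Fourier transform to obtain twisted means is standard in the study of the Pompeiu problem on the Heisenberg group \cite{ABCP, Thangavelu}, and formula \eqref{e:slice} below appears in \cite[Remark 2.5]{Flynn}. Restricting to submanifolds that contain the geodesics is a familiar device in Riemannian tomography \cite{Ilmavirta, PS}. The special role of odd $k$, and the use of parity to exploit it, come from \cite{FlynnH}. The density argument and the choice of counterexample in Section \ref{s:proofs} follow \cite{Flynn}. Our contribution is the reduction to $M_k$ together with the moment argument. Everything borrowed is proved again here.

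The rest of this section fixes notation, and Section \ref{s:results} states the results. Section \ref{s:mean} proves the injectivity of $M_k$, Section \ref{s:proofs} deduces Theorem \ref{t:intro}, and Section \ref{s:concluding} records two extensions.

\subsection{$H$-type groups}
Let $\fg=\fv\oplus\fz$ be a step-two Lie algebra with an inner product, where $\fz$ is the center and $\fv=\fz^\perp$. We use the inner product to identify $\fz^*$ with $\fz$. For $\mu\in\fz^*$, define the skew map $J_\mu$ on $\fv$ by $\langle J_\mu x,y\rangle=\mu\cdot[x,y]$. The algebra is of \textit{$H$-type} \cite{Kaplan} if $J_\mu^2=-|\mu|^2\,{\rm Id}$ for all $\mu$. Then $|J_\mu x|=|\mu||x|$, and polarization in $\mu$ gives $\langle J_{\mu'}x,J_\mu x\rangle=(\mu'\cdot\mu)|x|^2$. In other words,
\begin{align}\label{e:htype}
	[x,J_\mu x]=|x|^2\mu.
\end{align}
The group $G$ is $\fv\times\fz$, with Lebesgue measure and the product
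\begin{align*}
	(x,u)(x',u')=\big(x+x',\,u+u'+\tfrac12[x,x']\big).
\end{align*}

\subsection{Geodesics and the X-ray transform}\label{s:geodesics}
The geodesics of charge $\lambda$ are the unit speed solutions of $\ddot x=J_\lambda\dot x$, $\dot u=\frac12[x,\dot x]$. Let $\lambda\neq0$ and $R:=|\lambda|^{-1}$. By \eqref{e:htype}, the solutions are the left translates of
\begin{align*}
	\gamma_{\nu,\lambda}(s):=\big(e^{sJ_\lambda}J_\lambda^{-1}\nu,\ \tfrac s2R\hat\lambda\big),
\end{align*}
where the \textit{direction} $\nu$ runs over the unit sphere $S(\fv)$. For $f\in L^1(G)$ put
\begin{align*}
	I_{\nu,\lambda}f(g):=\int_\R f\big(g\,\gamma_{\nu,\lambda}(s)\big)\,ds,\qquad g\in G.
\end{align*}
This converges absolutely for almost every $g$ (Lemma \ref{l:slice}), and $I_{\nu,\lambda}f=0$ means vanishing almost everywhere. As in \cite{Flynn}, ``almost every geodesic of charge $\lambda$'' refers to almost every $(g,\nu)\in G\times S(\fv)$.

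We describe the helix in a complex coordinate. Set $X:=J_\lambda^{-1}\nu$, $Y:=J_{\hat\lambda}X$ and $T:=[X,Y]$. Then $T=R^2\hat\lambda$ by \eqref{e:htype}, so $\mu$ is visible with index $k$ precisely when $\mu\cdot T=2k$. The injective real-linear map $\iota:\C\to\fv$, $\iota z:=(\re z)X+(\im z)Y$, satisfies
\begin{align}\label{e:helix}
	[\iota z,\iota w]=\im(\bar zw)\,T,\qquad \gamma_{\nu,\lambda}(R\theta)=\big(\iota e^{i\theta},\ \tfrac\theta2T\big).
\end{align}
In particular, one full turn is a central translation:
\begin{align}\label{e:turn}
	\gamma_{\nu,\lambda}(s+2\pi R)=(0,\pi T)\,\gamma_{\nu,\lambda}(s).
\end{align}

\section{Main Results}\label{s:results}

Theorem \ref{t:intro} follows from the next statement, which contains \cite[Theorem 2.2]{Flynn}.

\begin{theorem}[Injectivity Sets]\label{t:main}
	Let $Z\subset\fz^*\mz$ and $V:=\bigcup_{\lambda\in Z}\Gamma_\lambda^*$.
	\begin{itemize}
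		\item[1.] Suppose $V$ is dense in $\fz^*$. If $f\in L^1(G)$ and each $\lambda\in Z$ has a direction $\nu$ with $I_{\nu,\lambda}f=0$, then $f=0$.
		\item[2.] Suppose $V$ is not dense. Then some nonzero Schwartz function integrates to zero over every geodesic with charge in $Z$.
	\end{itemize}
\end{theorem}

Part 1 is proved one frequency at a time. The central Fourier transform of $f\in L^1(G)$ is
\begin{align*}
	f^\mu(x):=\int_\fz f(x,u)e^{-i\mu\cdot u}\,du,
\end{align*}
and $\mu\mapsto f^\mu$ is continuous into $L^1(\fv)$ by dominated convergence. The following is the counterpart of \cite[Theorem 2.8(a)]{Flynn}.

\begin{proposition}[Data of One Helix]\label{p:helix}
	Let $f\in L^1(G)$ and $I_{\nu,\lambda}f=0$. Then $f^\mu=0$ for every $\mu\in\Gamma_\lambda^*$ whose index is zero or odd.
\end{proposition}

This in turn comes from a statement about the plane. From now on $\zeta=e^{i\theta}$. For $k\in\Z$, define the \textit{twisted mean}, a bounded operator on $L^1(\C)$, by
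\begin{align*}
	M_k\phi(z):=\frac1{2\pi}\int_0^{2\pi}\phi(z+\zeta)\,\zeta^k\,e^{ik\im(\bar z\zeta)}\,d\theta.
\end{align*}

\begin{proposition}[Injectivity of the Twisted Mean]\label{p:mean}
	If $k$ is zero or odd, then $M_k$ is injective on $L^1(\C)$.
\end{proposition}

\section{The Twisted Mean}\label{s:mean}

\begin{proof}[Proof of Proposition \ref{p:mean}]
	Let $\phi\in L^1(\C)$ and $M_k\phi=0$. The operator $M_0$ is convolution with the uniform probability measure on the unit circle. The Fourier transform of this measure is real analytic and equals $1$ at the origin, so it is nonzero on a dense set. Hence for $k=0$ the continuous function $\widehat\phi$ vanishes, and $\phi=0$.

	Now let $k$ be odd. Since $\overline{M_k\phi}=M_{-k}\bar\phi$, we may take $k>0$. Suppose $\phi\neq0$.

	\textit{Step 1: a lowest moment.} The Fourier transform of $\phi(w)e^{-k|w|^2/2}$ extends to a nonzero entire function on $\C^2$. Its Taylor coefficients at the origin are linear combinations of the moments
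	\begin{align*}
		m_{a,b}:=\int_\C\phi(w)\,w^a\bar w^b\,e^{-k|w|^2/2}\,dw,\qquad a,b\geq0,
	\end{align*}
	where $dw$ is area measure. So some moment is nonzero. Fix $(a,b)$ with $m_{a,b}\neq0$ and $a$ as small as possible, and put
	\begin{align*}
		h(t):=(t-1)^{b+k}e^{kt}=\sum_{l\geq0}h_lt^l.
	\end{align*}

	\textit{Step 2: triangularity.} For $z=w-\zeta$ we have
	\begin{align*}
		\bar z\zeta=\bar w\zeta-1,\qquad -\tfrac12|z|^2+i\im(\bar z\zeta)=-\tfrac12|w|^2-\tfrac12+\bar w\zeta.
	\end{align*}
	Therefore the bounded function $q(z):=z^a\bar z^{b+k}e^{-k(|z|^2-1)/2}$ satisfies
	\begin{align*}
		q(z)\,\zeta^ke^{ik\im(\bar z\zeta)}=e^{-k|w|^2/2}\,(w-\zeta)^a\,\zeta^{-b}\,h(\bar w\zeta).
	\end{align*}
	The right side is a Laurent series in $\zeta$, and its mean over the circle is its constant term,
	\begin{align*}
		e^{-k|w|^2/2}\sum_{j=0}^{\min(a,b)}(-1)^j\binom aj h_{b-j}\,w^{a-j}\bar w^{b-j}.
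	\end{align*}
	By Fubini's theorem, the substitution $w=z+\zeta$ and the minimality of $a$,
	\begin{align*}
		0=\int_\C q(z)\,M_k\phi(z)\,dz=\sum_{j=0}^{\min(a,b)}(-1)^j\binom aj h_{b-j}\,m_{a-j,b-j}=h_b\,m_{a,b}.
	\end{align*}
	Thus $h_b=0$.

	\textit{Step 3: parity.} Multiplying the series for $(t-1)^{b+k}$ and $e^{kt}$ gives
	\begin{align*}
		b!\,h_b=\sum_{j=0}^b(-1)^{b+k-j}\,n_j\,k^{b-j},\qquad n_j:=\binom{b+k}{j}\frac{b!}{(b-j)!}=\binom bj\frac{(b+k)!}{(b+k-j)!}.
	\end{align*}
	For $j\geq1$, the first expression for $n_j$ is divisible by $b$ and the second by $b+k$. One of these two numbers is even, so $n_j$ is even. The remaining term $\pm k^b$ is odd. Hence $b!\,h_b$ is an odd integer, contradicting $h_b=0$.
\end{proof}

\begin{remark}
	The number $h_b$ is the Laguerre value $(-1)^kL_b^{(k)}(k)$, so Step 3 reproves the nonvanishing theorem of \cite{FlynnH}. Some condition on $k$ is necessary: the example given in \cite{FlynnH} amounts to $M_2(z^2e^{-|z|^2})=0$.
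\end{remark}

\section{Proofs of the Main Theorems}\label{s:proofs}

\subsection{Reduction to the plane}
Fix $\nu$ and $\lambda\neq0$. By \eqref{e:turn}, $I_{\nu,\lambda}f(x,u)$ is periodic in $u$ with period $\pi T$. The translates of the slab $D:=\{u\in\fz: 0\leq u\cdot T<\pi|T|^2\}$ by $\pi T\Z$ tile $\fz$.

\begin{lemma}\label{l:slice}
	Let $f\in L^1(G)$. The integral defining $I_{\nu,\lambda}f$ converges absolutely almost everywhere. If $\mu\cdot T=2k$ with $k\in\Z$, then for almost every $x\in\fv$,
	\begin{align}\label{e:slice}
		\int_D I_{\nu,\lambda}f(x,u)\,e^{-i\mu\cdot u}\,du=R\int_0^{2\pi}\zeta^k\,e^{\frac i2\mu\cdot[x,\iota\zeta]}\,f^\mu(x+\iota\zeta)\,d\theta.
	\end{align}
\end{lemma}
\begin{proof}
	Cut the helix into full turns. By \eqref{e:turn}, the $j$th turn is the initial one with $u$ replaced by $u+j\pi T$, and this replacement leaves $e^{-i\mu\cdot u}$ unchanged. Summing over $j\in\Z$ unfolds $D$ to $\fz$, so by \eqref{e:helix} the left side of \eqref{e:slice} equals
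	\begin{align*}
		R\int_0^{2\pi}\!\!\int_\fz f\big(x+\iota\zeta,\ u+\tfrac\theta2T+\tfrac12[x,\iota\zeta]\big)\,e^{-i\mu\cdot u}\,du\,d\theta.
	\end{align*}
	A translation in $u$ gives the right side. To justify these steps, carry them out first for $|f|$ and $\mu=0$, where Tonelli's theorem applies. Integrating in $x$ then gives $\int_{\fv\times D}I_{\nu,\lambda}|f|=2\pi R\|f\|_{L^1}<\infty$, which yields all the absolute convergence required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:helix}]
	Let $\mu\cdot T=2k$, with $k$ zero or odd, and let $P:=\iota(\C)$. Write $x\in\fv$ uniquely as $x=y+\iota z$ with $y\in P^\perp$ and $z\in\C$, and set
	\begin{align*}
		\phi_y(w):=e^{\frac i2\mu\cdot[y,\iota w]}\,f^\mu(y+\iota w),\qquad w\in\C.
	\end{align*}
	By \eqref{e:helix},
	\begin{align*}
		\tfrac12\mu\cdot[x,\iota\zeta]=\tfrac12\mu\cdot[y,\iota(z+\zeta)]-\tfrac12\mu\cdot[y,\iota z]+k\im(\bar z\zeta).
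	\end{align*}
	Hence the right side of \eqref{e:slice} is
	\begin{align*}
		2\pi R\,e^{-\frac i2\mu\cdot[y,\iota z]}\,M_k\phi_y(z).
	\end{align*}
	The left side vanishes for almost every $x$. By Fubini's theorem, for almost every $y$ we have both $\phi_y\in L^1(\C)$ and $M_k\phi_y=0$. Proposition \ref{p:mean} gives $\phi_y=0$ for these $y$, so $f^\mu=0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
	Part 1. The set $N:=\{\mu\in\fz^*: f^\mu=0\}$ is closed. By Proposition \ref{p:helix}, it contains every frequency of index zero or odd at some charge in $Z$. We claim that $N=\fz^*$. Let $\delta:=\inf_{\lambda\in Z}|\lambda|$.

	Every point of $\fz^*$ is within distance $2|\lambda|^2$ of a frequency of odd index at the charge $\lambda$. This proves the claim if $\delta=0$. If $\delta>0$, a visible frequency in the ball $|\mu|<2\delta^2$ must have index zero. As $V$ is dense, the set $\bigcup_{\lambda\in Z}\lambda^\perp\subset N$ is dense in that ball. This set is a cone, so it is dense in $\fz^*$, and the claim follows again.

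	Thus the Euclidean Fourier transform of $f$ on $\fv\times\fz$ vanishes, and $f=0$.

	Part 2. Choose an open ball $B\subset\fz^*$ disjoint from $V$, and a nonzero Schwartz function $\psi$ on $\fz$ with $\widehat\psi\in C_c^\infty(B)$. Let $f(x,u):=e^{-|x|^2}\psi(u)$. Fix $\lambda\in Z$, with $T=R^2\hat\lambda$ as before. The function $e^{i\pi\mu\cdot T}-1$ vanishes only on $\Gamma_\lambda^*$, so there is a Schwartz function $\chi$ with $\widehat\psi(\mu)=(e^{i\pi\mu\cdot T}-1)\widehat\chi(\mu)$. That is, $\psi(u)=\chi(u+\pi T)-\chi(u)$. Put $F(x,u):=e^{-|x|^2}\chi(u)$. By \eqref{e:turn}, along any geodesic $\gamma$ of charge $\lambda$,
	\begin{align*}
		f(\gamma(s))=F(\gamma(s+2\pi R))-F(\gamma(s)).
	\end{align*}
	The central coordinate of $\gamma(s)$ is $\frac s2R\hat\lambda+O(1)$, so $F\circ\gamma$ is integrable. Hence $f$ integrates to zero over $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:intro}]
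	If $f$ integrates to zero over almost every geodesic of charge $\lambda$, then Fubini's theorem provides a direction $\nu$ with $I_{\nu,\lambda}f=0$. So Part 1 of Theorem \ref{t:main} gives (b)$\Rightarrow$(a), and Part 2 gives (a)$\Rightarrow$(b).

	The hyperplanes forming $\Gamma_\lambda^*$ are $2|\lambda|^2$ apart, so (b) holds whenever $\inf_{\lambda\in Z}|\lambda|=0$. If $If=0$ almost everywhere, then by Fubini's theorem the hypothesis in (a) holds for a set of charges of full measure. Such a set accumulates at zero, so $f=0$.

	If $\dim\fz=1$ and $|\lambda|\geq\delta>0$ on $Z$, there is no visible frequency with $0<|\mu|<2\delta^2$, and (b) fails. If $\dim\fz\geq2$, every $\mu\in\fz^*$ is orthogonal to some point of the great circle $C$. So for $Z=\rho C$ every frequency is visible, and (b) holds.
\end{proof}

\section{Concluding Remarks}\label{s:concluding}

When $Z$ accumulates at zero, the argument needs no decay in the horizontal variable. Part 1 of Theorem \ref{t:main} then holds for all $f$ such that $e^{-\eps|x|^2}f\in L^1(G)$ for every $\eps>0$. Indeed, the helices have bounded horizontal projection, so the proof of Lemma \ref{l:slice} applies locally in $x$. For almost every $y$ we have $e^{-\eps|w|^2}\phi_y\in L^1(\C)$ for every $\eps>0$, while Steps 1 and 2 of Section \ref{s:mean} require only $e^{-k|w|^2/4}\phi\in L^1(\C)$. Hence $f^\mu=0$ at all frequencies of odd index. These are dense, so the Fourier transform of $e^{-|x|^2}f$ vanishes.

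The $H$-type condition was used only to identify the geodesics and to compute $T$. The proof of Proposition \ref{p:helix} applies to the curve $(\iota e^{i\theta},\frac\theta2T)$ in any step-two Carnot group, for any $X,Y\in\fv$ with $T=[X,Y]\neq0$. Given any left-invariant sub-Riemannian metric on such a group, choose $\lambda$ with $J_\lambda\neq0$, and orthonormal $X,Y$ with $J_\lambda X=cY$ and $J_\lambda Y=-cX$ for some $c>0$. Then $\lambda\cdot T=c\neq0$, and the curve solves the geodesic equations of Section \ref{s:geodesics} with charge $\lambda/c$. Its dilate by $r>0$ is again a geodesic, with $r^2T$ in place of $T$. Along any sequence $r\to\infty$, the hyperplanes $r^2\mu\cdot T=2k$ with $k$ odd have dense union. So on every step-two Carnot group, an integrable function is determined by its integrals over the left translates of an unbounded sequence of dilates of a single geodesic.

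\end{document}
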